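\documentclass[10pt,a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathbb I}
\newcommand{\J}{\mathbb J}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spm}{Spm}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mat}{\mathrm{M}}
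\newcommand{\Tr}{{\mathrm{Tr}}}
\newcommand{\ovl}{\overline}
\newcommand{\wG}{{\widetilde\Gamma}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fG}{{\mathfrak G}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\fso}{{\mathfrak{so}}}
\newcommand{\fsp}{{\mathfrak{sp}}}

\title{Adjoint traces and the Galois level\\of finite slope families of Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the Lie algebra of the Galois representation attached to a finite slope family of Siegel eigenforms of genus $2$ contains a congruence subalgebra of non-zero level, when the residual representation is full or of symmetric cube type. The proof combines a trace identity for matrices with Sen's theorem and needs no regularity assumption. The coefficient ring is the ring fixed by the self-twists, which we allow to act on the weights through the Weyl group. We deduce Conti's theorem, exactly as he states it, whenever no self-twist moves the weights. This condition is automatic if the weight disc avoids four explicit lines. For the other discs we show that it is necessary for his statement, but we do not prove that it always holds.
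\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Under mild residual hypotheses, Hida \cite{hida} and J. Lang \cite{lang} found congruence subgroups in the image of the Galois representation carried by a non-CM ordinary family of modular forms. Hida and Tilouine \cite{hidatil} did the same for certain ordinary families on $\GSp_4$. To reach finite slope, Conti, Iovita and Tilouine \cite{cit} replaced the image by a Lie algebra and ordinarity by Sen theory. The first main theorem of Conti's paper \cite[Theorems 1.1 and 9.1]{conti} is the corresponding statement in genus $2$. Its proof applies Pink's theorem at classical points, after excluding symmetric cubes by a modularity result. It then lifts self-twists through a deformation ring, invokes the theorems of O'Meara and Tazhetdinov on symplectic groups, and constructs unipotent elements by successive approximation.

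In this paper we give a proof that uses none of these tools. It also shows that the choice of the coefficient ring needs care for some weight discs. We describe the results more precisely.

Let $p\geq 5$ and let $\rho\colon G_\Q\to\GSp_4(\I_\Tr^\circ)$ be the representation attached to a family of slope at most $h$ over a weight disc $B$. The ring $\I_\Tr^\circ$ is generated by the traces of $\rho$ over $\Lambda_h=\mathcal O(B)^\circ$. We make the assumptions of \cite[Theorem 9.1]{conti}, recalled in Section \ref{families}, except for $\Z_p$-regularity. Let $a$ and $b$ be the coordinates on $B$ that take the values $k_1-1$ and $k_2-2$ at a classical weight $(k_1,k_2)$. The \emph{bad locus} of \cite{conti} is the union of the four lines $ab(a^2-b^2)=0$. The Weyl group acts on $(a,b)$ by signed permutations, and we let $\Lambda'\subset\Lambda_h$ be the ring of invariants of the stabilizer of $B$.

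Let $\tau=\rho\otimes\langle\chi\rangle^{-(a+b)/2}$, where $\langle\chi\rangle$ is the pro-$p$ part of the cyclotomic character. Let $\Gamma\subset\wG$ be the groups of self-twists of $\tau$ over $\Lambda_h$ and over $\Lambda'$, respectively, and let $\I_0\supset\J$ be their fixed rings in $\I_\Tr^\circ[p^{-1}]$. After conjugation, $\tau$ maps an open subgroup of $G_\Q$ into $\Sp_4(\J)$. For an ideal $\fa\subset\J$ of finite codimension over $\Q_p$, the image of this subgroup modulo $\fa$ is a $p$-adic Lie group. We write $\Lie(\tau_\fa)$ for its Lie algebra.

\begin{thm}[Theorem \ref{level}]\label{intro1}
There is a non-zero ideal $\fl$ of $\J$ such that $\fl\cdot\fsp_4(\J/\fa)\subset\Lie(\tau_\fa)$ for every ideal $\fa$ of finite codimension.
\end{thm}

This holds for every disc, and the bad locus does not have to be removed. Conti's theorem is stated for certain completions $\B_r$ of $\I_0$ away from the bad locus, and for Lie algebras $\fG_r\subset\mathfrak{gsp}_4(\B_r)$ attached to $\rho$ (see Section \ref{compare}).

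\begin{thm}[Theorem \ref{contithm}]\label{intro2}
There is a non-zero ideal $\fl$ of $\I_0$ such that $\fl\cdot\fsp_4(\B_r)\subset\fG_r$ for all $r$ if and only if $\wG=\Gamma$. This equality holds whenever $B$ does not meet the bad locus.
\end{thm}

Thus we obtain \cite[Theorem 9.1]{conti} for every family for which it is true, and in particular over all sufficiently small discs around any cohomological weight. We fall short of the printed statement in one respect: when $B$ meets the bad locus, we cannot rule out that $\wG\neq\Gamma$. The argument in \cite{conti} does not rule it out either. It uses without proof an equality that fails in this situation, as we explain in Remark \ref{gap}. For such a family Theorem \ref{intro1} still applies, and the statement with $\I_0$ is false.

We summarize the proof of Theorem \ref{intro1}. The Lie algebra is a module over the $\Q_p$-algebra $R$ spanned by the matrices $\Ad\tau(g)$, so we show that $R$ is large. The Sen weights at one non-classical point imply that $\Ad\tau$ is Zariski-dense in $\PGSp_4$ (Proposition \ref{dense}). By Galois theory, $\Lambda'$ and the traces of $R$ then generate the fraction field of $\J$ (Proposition \ref{galois}). An identity of multilinear algebra gives a subspace of $R$ that is stable under multiplication by these traces and spans the full matrix algebra over that field (Lemma \ref{capelli}). Finally, Sen's theorem shows that modulo $\fa$ every element of $\Lambda'$ is a polynomial in the traces (Lemma \ref{weights}). Hence, modulo $\fa$, the algebra $R$ contains $c\cdot\Mat_{10}(\J)$ for a fixed $c\neq0$.

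Several of the ingredients are known. The use of the Sen operator in this problem comes from \cite{cit,conti}. The role of adjoint traces is familiar from Pink's work \cite{pink}. Their relation to self-twists in families, including self-twists that do not fix the Iwasawa algebra, was developed in dimension two by Conti, Lang and Medvedovsky \cite{clm}, and Section \ref{twists} follows their point of view; see \cite{shavali} for single representations of higher rank. Lemma \ref{capelli} is Razmyslov's argument from the theory of polynomial identities \cite{razmyslov}, by which a prime PI ring shares an ideal with its trace ring \cite[\S13.9]{mcrob}. We are not aware of an earlier application of it to the present question. For closed subgroups with full residual image there are group-theoretic results of Arias-de-Reyna and B\"ockle \cite{arbo}, which do not cover the symmetric cube case. We do not discuss the second part of \cite{conti}, on the congruence ideal.

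\bigskip

\textbf{Notations.} Throughout, $p\geq5$ and $u=1+p$. We fix a decomposition group $G_{\Q_p}\subset G_\Q$. The cyclotomic character $\chi$ has Hodge--Tate weight $1$. Dropping a superscript $\circ$ from a ring means inverting $p$. A \emph{finite quotient} of a $\Q_p$-algebra is a quotient algebra of finite dimension over $\Q_p$. Tensor products with $\C_p$ are taken over $\Q_p$. We fix a basis of $\fsp_4(\Q_p)$, so that the adjoint actions $\Ad$ and $\ad$ on $\fsp_4$ are given by $10\times10$ matrices.

\bigskip

\section{Finite slope families and their Galois representations}\label{families}

We recall the objects that enter the statement, following \cite[Section 5]{conti}, and then determine the Zariski closure of the image.

\subsection{The weight disc}

Let $T_1,T_2$ be the coordinates on the neutral component of the weight space, so that $1+T_i=u^{k_i}$ at the weight $(k_1,k_2)$. Let $B$ be a wide open disc with centre in $\Z_p^2$ and radius in $p^\Q$, over which the slope $\leq h$ part of the eigenvariety of tame level $M$ of \cite{aip} is finite. The ring $\Lambda_h$ of functions on $B$ bounded by $1$ is a complete Noetherian local domain. Condition (exp) of \cite[Section 8]{conti} amounts to $|T_i|<p^{-1/(p-1)}$ on $B$, and we assume it. The functions
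\[ a=\frac{\log(1+T_1)}{\log u}-1,\qquad b=\frac{\log(1+T_2)}{\log u}-2 \]
then belong to $\Lambda_h[p^{-1}]$, and they identify $B$ with a disc for the supremum norm in the $(a,b)$-plane.

Let $W$ be the group of the eight signed permutations of $(a,b)$. It acts freely outside the bad locus $ab(a^2-b^2)=0$, and $\Q_p[a,b]^W=\Q_p[a^2+b^2,a^2b^2]$. Let $W_B$ be the stabilizer of $B$. Since $W$ acts by isometries, $wB\cap B=\varnothing$ for $w\notin W_B$. Set $\Lambda'=\Lambda_h^{W_B}$. The order of $W_B$ is prime to $p$, so $\Lambda'$ is a complete Noetherian local ring over which $\Lambda_h$ is finite.

\begin{rem}\label{nowall}
The barycentre of a $W_B$-orbit in $B$ lies in $B$ and is fixed by $W_B$. So if $B$ does not meet the bad locus, then $W_B=1$ and $\Lambda'=\Lambda_h$.
\end{rem}

\subsection{The Galois representation}

A family is an irreducible component of the slope $\leq h$ part of the eigenvariety over $B$. We consider a residually absolutely irreducible family and its continuous representation
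\[ \rho\colon G_\Q\to\GSp_4(\I_\Tr^\circ). \]
Here $\I_\Tr^\circ=\Lambda_h[\tr\rho(G_\Q)]$ is a local domain, finite over its subring $\Lambda_h$. Let $K$ be its fraction field.

We assume that $\ovl\rho$ is full or of symmetric cube type \cite[Definition 4.3]{conti}. Its image then contains a conjugate of $\Sp_4(\F_p)$ or of $\Sym^3\SL_2(\F_p)$. For $p\geq5$ both groups are perfect and absolutely irreducible. This has the following consequence, which is all that we use.
\begin{itemize}
\item[(res)] If $N\subset G_\Q$ is a normal subgroup with solvable quotient, then $\ovl\rho|_N$ is absolutely irreducible.
\end{itemize}

If $\langle\chi\rangle(g)=u^s$, we set $\langle\chi\rangle^{(a+b)/2}(g)=(u^{-3}(1+T_1)(1+T_2))^{s/2}$. This defines a residually trivial character with values in $\Lambda_h^\times$. Hence
\[ \tau=\rho\otimes\langle\chi\rangle^{-(a+b)/2} \]
has the same residual representation as $\rho$, and its traces also generate $\I_\Tr^\circ$ over $\Lambda_h$. Let $\varepsilon$ be the similitude character of $\tau$.

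\subsection{Lie algebras and Sen operators}

Let $Q$ be a finite-dimensional commutative $\Q_p$-algebra and let $\pi$ be a continuous representation of a profinite group in $\GL_n(Q)$. Its image is a compact $p$-adic Lie group, whose Lie algebra we denote by $\Lie(\pi)\subset\Mat_n(Q)$. It is the $\Q_p$-span of the matrices $\log\pi(g)$ for $g$ near $1$, so it does not change when we restrict $\pi$ to an open subgroup.

If the group is $G_{\Q_p}$, then $\pi$ has a Sen operator $\phi\in\Mat_n(Q\otimes\C_p)$, whose eigenvalues are the generalized Hodge--Tate weights. We use two results of Sen.

\begin{thm}\label{sen}\mbox{}
\begin{enumerate}
\item \cite[Theorem 12]{sen80} The operator $\phi$ belongs to $\Lie(\pi)\otimes\C_p$.
\item \cite{sen93} Given a continuous representation of $G_{\Q_p}$ in $\GL_n(A)$, with $A$ an affinoid algebra, there is a polynomial over $A\widehat\otimes\C_p$ that specializes, for every finite quotient of $A$, to the characteristic polynomial of the Sen operator.
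\end{enumerate}
\end{thm}

The next lemma is the only place where modular forms intervene.

\begin{lemma}\label{interp}
The character $\varepsilon$ has finite order. For every finite quotient $Q$ of $\I_\Tr$, the Sen operator of $\tau_Q\colon G_\Q\to\GSp_4(Q)$ at $p$ has characteristic polynomial $\prod_{\pm,\pm}\bigl(X-\frac{\pm a\pm b}{2}\bigr)$.
\end{lemma}

\begin{proof}
Take a closed subdisc of $B$, with the same centre, that contains the image of $\Spm Q$. Let $A$ be the base change of $\I_\Tr$ to this subdisc. It is a reduced affinoid algebra, and each of its irreducible components surjects onto the subdisc. The points above the classical weights with $k_1\geq k_2>h+3$ are therefore Zariski-dense in $\Spm A$. They are classical by \cite[Theorem 5.3.1]{bps}. At such a point $\rho$ has Hodge--Tate weights $0,b,a,a+b$, and its similitude character is $\chi^{a+b}$ times a Dirichlet character modulo $Mp$ \cite{urban,weissauer}. So at these points $\varepsilon$ is killed by the order of $(\Z/Mp\Z)^\times$, and the weights of $\tau$ are $(\pm a\pm b)/2$. Both assertions follow by density, the second one by Theorem \ref{sen}(2).
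\end{proof}

In particular $\Lie(\tau_Q)\subset\fsp_4(Q)$.

\subsection{The Zariski closure of the image}

\begin{prop}\label{dense}
The group $\Ad\tau(G_\Q)$ spans $\Mat_{10}(K)$ over $K$ and is Zariski-dense in $\PGSp_{4/K}$.
\end{prop}

\begin{proof}
Choose a point of $B(\Q_p)$ at which $a$ and $b$ are linearly independent over $\Q$, and a point $x\colon\I_\Tr\to\ovl\Q_p$ above it. Let $\fh\subset\fsp_4(\C_p)$ be the $\C_p$-span of $\Lie(\tau_x)$. This Lie algebra is normalized by $\tau_x(G_\Q)$. By Theorem \ref{sen}(1) and Lemma \ref{interp} it contains an element $\phi$ with the four distinct eigenvalues $x(\pm a\pm b)/2$.

The sum of the simple $\fh$-submodules of $V=\C_p^4$ is stable under $G_\Q$, so by (res) it is $V$. Since the eigenvalues of $\phi$ are distinct, $V$ is multiplicity free, and $G_\Q$ permutes its simple summands. There are at most four of them, so the kernel of this permutation action has solvable quotient. By (res) the kernel acts irreducibly on $V$, hence there is only one summand.

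Thus $\fh$ acts irreducibly and with trace zero, so it is semisimple. The irreducible semisimple subalgebras of $\fsl_4$ are $\fsl_4$, $\fso_4$, $\Sym^3\fsl_2$ and $\fsp_4$, up to conjugation. The first two preserve no symplectic form. The elements of the third have eigenvalues $\pm t,\pm3t$, which our choice of $x$ excludes. Hence $\fh=\fsp_4(\C_p)$.

It follows that $\Ad\tau_x(G_\Q)$ is infinite and absolutely irreducible, so by Burnside's theorem it contains $100$ linearly independent matrices. The same is then true of $\Ad\tau(G_\Q)$ over $K$. The Lie algebra of the Zariski closure of this group is a non-zero stable subspace of $\fsp_4(K)$, hence all of it.
\end{proof}

\bigskip

\section{Self-twists and the field of adjoint traces}\label{twists}

We use the definition of \cite[Definition 6.1]{conti}, for two choices of the base ring.

\begin{defin}
A \emph{self-twist} of $\tau$ over a subring $S\subset\I_\Tr^\circ$ is an $S$-algebra automorphism $\sigma$ of $\I_\Tr^\circ$ such that $\tau^\sigma\cong\eta_\sigma\otimes\tau$ for a finite order character $\eta_\sigma\colon G_\Q\to(\I_\Tr^\circ)^\times$. We write $\Gamma$ and $\wG$ for the groups of self-twists over $\Lambda_h$ and over $\Lambda'$, and we set
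\[ \I_0^\circ=(\I_\Tr^\circ)^\Gamma,\qquad \J^\circ=(\I_\Tr^\circ)^{\wG}. \]
\end{defin}

The representations $\rho$ and $\tau$ have the same self-twists over $\Lambda_h$, so $\Gamma$ and $\I_0^\circ$ are the objects with those names in \cite{conti}.

We recall Carayol's theorems \cite[Th\'eor\`emes 1 and 2]{carayol}. Let $A\subset A'$ be a finite extension of complete Noetherian local rings with finite residue fields. A residually absolutely irreducible representation over $A'$ is determined up to isomorphism by its trace, and it is defined over $A$ if its trace takes values in $A$.

\begin{prop}\label{galois}
Let $F\subset K$ be the field generated by $\Lambda'$ and the traces of $\Ad\tau$. Then $K/F$ is a finite Galois extension with group $\wG$. In particular $F=\Frac\J$.
\end{prop}

\begin{proof}
By Proposition \ref{dense}, $\Ad\tau$ is the only ten-dimensional irreducible constituent of $\tau\otimes\tau^\vee$ over $K$. Hence every element of $\wG$ fixes $F$.

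Conversely, let $\sigma\colon K\to\ovl K$ be an $F$-embedding. It acts on $\Lambda_h$ through an element of $W_B$. The irreducible representations $\Ad\tau^\sigma$ and $\Ad\tau$ have the same trace, so they are conjugate under $\GL_{10}(\ovl K)$. By Zariski density the conjugating matrix normalizes $\PGSp_4$, and all algebraic automorphisms of this group are inner. Therefore
\begin{equation}\label{twisteq}
\tau^\sigma=\eta\cdot\gamma\tau\gamma^{-1}
\end{equation}
for some $\gamma\in\GSp_4(\ovl K)$ and some character $\eta\colon G_\Q\to\ovl K^\times$.

We determine $\eta$ as in the case of $\GL_2$ (compare \cite[Section 3]{lang}). Since $\varepsilon$ has finite order, $\varepsilon^\sigma=\varepsilon^m$ for an integer $m$ prime to that order, and we can take $m$ odd. Taking similitudes in \eqref{twisteq} gives $\eta(g)=\pm\varepsilon(g)^{(m-1)/2}$ for every $g$. So $\eta$ has finite order and takes values in $\I_\Tr^\circ$. Now $\sigma(\tr\tau)=\eta\tr\tau$ shows that $\sigma(\I_\Tr^\circ)\subset\I_\Tr^\circ$.

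Hence the finite extension $K/F$ is Galois, and $\sigma$ restricts to an automorphism of the local ring $\I_\Tr^\circ$. Such an automorphism is continuous. So is $\eta$, because $\tr\tau$ is a unit near the identity of $G_\Q$. By Carayol's theorem $\tau^\sigma\cong\eta\otimes\tau$ over $\I_\Tr^\circ$, so $\sigma\in\wG$.
\end{proof}

\begin{lemma}\label{descent}\mbox{}
\begin{enumerate}
\item After conjugation in $\GSp_4(\I_\Tr^\circ)$, we have $\tau(H)\subset\Sp_4(\J^\circ)$ for an open subgroup $H$ of $G_\Q$.
\item For every conjugate with this property, $\Ad\tau(G_\Q)\subset\GL_{10}(\J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be the intersection of the kernels of $\varepsilon$ and of the $\eta_\sigma$, for $\sigma\in\wG$. The trace of $\tau|_H$ takes values in $\J^\circ$, and $\ovl\rho|_H$ is absolutely irreducible by (res). By Carayol's theorems, $\tau|_H$ descends to a free $\J^\circ$-module that is isomorphic to its dual as a representation of $H$. This module thus carries a perfect invariant pairing. By Schur's lemma the pairing becomes a unit multiple of the given symplectic form over $\I_\Tr^\circ$. It is therefore alternating, and the choice of a symplectic basis proves (1).

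For (2), let $\sigma\in\wG$. Since $\tau^\sigma=\tau$ on an open subgroup, the image in $\PGSp_4$ of the element $\gamma$ of \eqref{twisteq} centralizes a Zariski-dense subgroup. So $\gamma$ is scalar and $\Ad\tau^\sigma=\Ad\tau$.
\end{proof}

From now on we work with any conjugate as in Lemma \ref{descent}(1).

\bigskip

\section{The algebra spanned by the adjoint representation}\label{algebra}

Let $R\subset\Mat_{10}(\J)$ be the $\Q_p$-span of $\Ad\tau(G_\Q)$. It is a $\Q_p$-algebra, and it spans $\Mat_{10}(F)$ over $F$ by Proposition \ref{dense}. Let $C\subset\J$ be the $\Q_p$-algebra generated by the traces of the elements of $R$.

\subsection{Multiplication by traces}

The algebra $R$ need not be a $C$-module, but it contains a large one.

\begin{lemma}\label{capelli}
There is a $C$-submodule $I$ of $\Mat_{10}(F)$ that is contained in $R$ and spans $\Mat_{10}(F)$ over $F$.
\end{lemma}

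\begin{proof}
Let $m=100$ and consider the Capelli polynomial
\[ \Phi(x_1,\ldots,x_m;y_0,\ldots,y_m)=\sum_{\pi\in S_m}\mathrm{sgn}(\pi)\,y_0x_{\pi(1)}y_1x_{\pi(2)}\cdots x_{\pi(m)}y_m. \]
Let $I\subset R$ be the $\Q_p$-span of its values with all arguments in $R$. For fixed $y=(y_0,\ldots,y_m)$, the map $\Phi$ is multilinear and alternating in $m$ vectors of the $m$-dimensional space $\Mat_{10}(F)$. Hence every linear endomorphism $L$ of that space satisfies
\[ \sum_{k=1}^m\Phi(x_1,\ldots,Lx_k,\ldots,x_m;y)=\tr(L)\,\Phi(x_1,\ldots,x_m;y). \]
Left multiplication by $z\in R$ preserves $R$ and has trace $10\tr(z)$. So $\tr(z)I\subset I$, and $I$ is a $C$-module.

By multilinearity, the $F$-span of $I$ contains all the values of $\Phi$ on $\Mat_{10}(F)$. List the matrix units as $x_k=e_{i_kj_k}$, $1\leq k\leq m$. Take $y_0=e_{si_1}$, $y_k=e_{j_ki_{k+1}}$ for $0<k<m$, and $y_m=e_{j_mt}$. Only the identity permutation contributes, and the value is $e_{st}$. As $s$ and $t$ are arbitrary, the lemma follows.
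\end{proof}

\subsection{Multiplication by functions of the weight}

Let $Q$ be a finite quotient of $\I_\Tr$. We denote images in $Q$ and in $\Mat_{10}(Q)$ by a subscript $Q$. Let $\phi\in\Lie(\tau_Q)\otimes\C_p$ be the Sen operator. The adjoint representation of $\fsp_4$ is the symmetric square of the standard one. So by Lemma \ref{interp} the characteristic polynomial of $\ad\phi$ is the product of the linear factors with roots $0$, $0$, $\pm a$, $\pm b$, $\pm(a+b)$, $\pm(a-b)$. This gives
\begin{equation}\label{powersums}
\tr\bigl((\ad\phi)^2\bigr)=6(a^2+b^2),\qquad \tr\bigl((\ad\phi)^4\bigr)=6(a^2+b^2)^2+12a^2b^2.
\end{equation}

\begin{lemma}\label{weights}
We have $\Lambda'_Q\subset C_Q$.
\end{lemma}

\begin{proof}
The algebra $R_Q$ is finite-dimensional, hence closed. It therefore contains $\ad\log\tau_Q(g)=\log\Ad\tau_Q(g)$ for $g$ near $1$. So $\ad\phi\in R_Q\otimes\C_p$, and the traces in \eqref{powersums} lie in $Q\cap(C_Q\otimes\C_p)=C_Q$. Thus $C_Q$ contains the image of $\Q_p[a,b]^W$.

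Now let $f\in\Lambda'$. The map $\Spm Q\to B$ factors through a finite closed subscheme $Z$ of $B$, which we enlarge so that it is stable under $W_B$. For $w\notin W_B$ the subscheme $wZ$ of the plane is disjoint from $Z$. By the Chinese remainder theorem some $P\in\Q_p[a,b]$ restricts to $f$ on $Z$ and to $0$ on all these $wZ$. The polynomial $|W_B|^{-1}\sum_{w\in W}P\circ w$ is $W$-invariant and restricts to $f$ on $Z$. Hence the image of $f$ lies in $C_Q$.
\end{proof}

\bigskip

\section{Existence of a Galois level}

For an ideal $\fa$ of $\J$ of finite codimension, let $\tau_\fa\colon H\to\Sp_4(\J/\fa)$ be the reduction of $\tau|_H$.

\begin{thm}\label{level}
There is a non-zero ideal $\fl$ of $\J$ such that
\[ \fl\cdot\fsp_4(\J/\fa)\subset\Lie(\tau_\fa) \]
for every ideal $\fa$ of $\J$ of finite codimension.
\end{thm}

\begin{proof}
Let $D\subset\J$ be the ring generated by $\Lambda'$ and $C$. Then $\J$ is finite over $D$, and both have fraction field $F$ by Proposition \ref{galois}. With $I$ as in Lemma \ref{capelli}, the $D$-module $\Lambda'I$ spans $\Mat_{10}(F)$ over $F$. Clearing the denominators of finitely many generators of the $D$-module $\Mat_{10}(\J)$, we find a non-zero $c\in D$ such that
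\begin{equation}\label{conductor}
c\cdot\Mat_{10}(\J)\subset\Lambda'I.
\end{equation}
We show that $\fl=c\,(a^2+b^2)\J$ has the required property.

The desired inclusion passes from an ideal $\fa$ to any larger one, and $\J\cap\fa^n\I_\Tr\subset\fa$ for large $n$ by the Artin--Rees lemma. So we may assume that $\J/\fa$ is the image $\J_Q$ of $\J$ in a finite quotient $Q$ of $\I_\Tr$. Then $\fL=\Lie(\tau_\fa)\subset\fsp_4(\J_Q)$ is also the Lie algebra of $\tau_Q(G_\Q)$, so it is stable under $R_Q$. By \eqref{conductor} and Lemmas \ref{weights} and \ref{capelli},
\[ c\cdot\Mat_{10}(\J_Q)\subset\Lambda'_QI_Q\subset C_QI_Q=I_Q\subset R_Q. \]
Let $\fj$ be the ideal of $\J_Q$ generated by the coordinates of the elements of $\fL$. Applying multiples of the matrix units to $\fL$, we obtain
\[ c\,\fj\cdot\fsp_4(\J_Q)\subset\fL. \]
The Sen operator $\phi$ lies in $\fL\otimes\C_p$, so the entries of $\ad\phi$ lie in $\fj\otimes\C_p$. The first formula in \eqref{powersums} now gives $a^2+b^2\in\fj$, which completes the proof.
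\end{proof}

\subsection{The Galois level over $\I_0$}\label{compare}

We recall the definitions of \cite[Sections 7.2 and 8.1]{conti}. One fixes a conjugate of $\rho$ that maps an open subgroup $H_0$ into $\GSp_4(\I_0^\circ)$. The index $r$ runs over the radii of a sequence of closed discs exhausting $B$, and $\I_{r,0}$ is the base change of $\I_0$ to the disc of radius $r$. Let $S_2$ be the set of ideals of $\I_{r,0}$ that have finite codimension and are supported outside the bad locus. Then
\[ \B_r=\varprojlim_{\fa\in S_2}\I_{r,0}/\fa,\qquad \fG_r=\varprojlim_{\fa\in S_2}\Lie(\rho_\fa), \]
where $\rho_\fa$ is the reduction of $\rho|_{H_0}$ modulo $\fa$.

\begin{thm}\label{contithm}
The following are equivalent:
\begin{enumerate}
\item $\wG=\Gamma$;
\item there is a non-zero ideal $\fl$ of $\I_0$ such that $\fl\cdot\fsp_4(\B_r)\subset\fG_r$ for every $r$.
\end{enumerate}
Both hold if $B$ does not meet the bad locus.
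\end{thm}

\begin{proof}
Assume (1). Then $\J=\I_0$, and the fixed conjugate is as in Lemma \ref{descent}(1), with $H=H_0\cap\ker\varepsilon$. Let $\fl$ be the ideal of Theorem \ref{level} and let $\fa\in S_2$. Since $\I_0$ is dense in $\I_{r,0}$, the ring $\I_{r,0}/\fa$ is a finite quotient of $\I_0$. For $g$ near $1$ the matrices $\log\rho_\fa(g)$ and $\log\tau_\fa(g)$ differ by a scalar, and $\fsp_4$ is perfect. Hence
\[ \Lie(\rho_\fa)\supset[\Lie(\rho_\fa),\Lie(\rho_\fa)]=[\Lie(\tau_\fa),\Lie(\tau_\fa)]\supset\fl^2\cdot\fsp_4(\I_{r,0}/\fa). \]
The limit over $\fa$ gives (2), with the ideal $\fl^2$.

Assume (2), and suppose that some $\sigma\in\wG$ acts on $B$ through $w\neq1$. Choose a non-zero $f\in\fl\cap\Lambda_h$ and a point $z\in B(\Q_p)$ outside the bad locus with $f(z)\neq0$. Let $x\colon\I_\Tr\to\ovl\Q_p$ be a point above $z$. Then $y=x\circ\sigma$ lies above $wz\neq z$, which is also outside the bad locus. For large $r$ these two points define distinct maximal ideals of $\I_{r,0}$. Their intersection $\fa$ belongs to $S_2$, and $\I_{r,0}/\fa$ is a product of two fields $E_x\times E_y$. Since $x(f)\neq0$, the algebra $\Lie(\rho_\fa)$ contains $\fsp_4(E_x)\times0$. Exponentiating a small non-zero element of it, we find $g\in H_0$ such that $\rho_y(g)=1$ and $\rho_x(g)$ is not scalar. This is impossible, because $\sigma$ is a self-twist and so $\rho_y$ is isomorphic to a twist of $\rho_x$. Hence (1) holds.

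The last assertion follows from Remark \ref{nowall}.
\end{proof}

\begin{rem}\label{gap}
In \cite[Theorem 9.1]{conti}, statement (2) is asserted without condition (1). The proof conjugates the Lie algebra so that the Sen operator becomes diagonal. It then uses, in Equation (9.3), an equality of the form
\[ \fu^\alpha\cap(A\cdot\fG)=A\cdot(\fu^\alpha\cap\fG), \]
where $\fG$ is the conjugated Lie algebra, $\fu^\alpha$ is a root space and $A$ is a ring of functions of the weight. No justification is given, and the equality is not formal. Take $A=\C_p\times\C_p$ and
\[ \fG=\{(Y,nYn^{-1})\mid Y\in\fsp_4(\C_p)\}, \]
where $n$ represents an element of the Weyl group that moves $\alpha$. This algebra is normalized by the diagonal element $(t,ntn^{-1})$ for every $t$ in the torus. Yet the left-hand side is $\fu^\alpha(A)$ and the right-hand side is $0$. A pair of points $x$, $x\circ\sigma$ with $\sigma\in\wG\setminus\Gamma$ produces this configuration.

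We know no family satisfying our assumptions with $\wG\neq\Gamma$. For an ordinary family, such a $\sigma$ would carry the ordinary flag to a second flag stable under $G_{\Q_p}$. The question is thus related to the problem of local splitting at $p$, on which there are conditional results for $\GSp_4$ in \cite{deopal}.
\end{rem}

\begin{rem}
The removal of $\Z_p$-regularity matters in the symmetric cube case. The two simple roots take the same value on $\mathrm{diag}(s^3,s^2t,st^2,t^3)$. Hence no representation of residual symmetric cube type is $\Z_p$-regular in the sense of \cite[Definition 4.2]{conti}, which asks for an element on which all roots are residually distinct.
\end{rem}

\end{document}
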